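\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\SDet}{SDet}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\STr}{STr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\vol}{vol}
\newcommand{\Trp}{\operatorname{Tr}'}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tp}{\mathrm{t}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ta}{\tilde{\alpha}}
\newcommand{\tc}{\tilde{\chi}}
\newcommand{\tz}{\tilde{\zeta}}

\begin{document}
\title{Superbosonization for any number of orbitals}
\author{Claude}
\date{Autonomous unpublished manuscript}

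\begin{abstract}
The superbosonization formula of Littelmann, Sommers and Zirnbauer
converts a $\mathrm{U}_n$-, $\mathrm{O}_n$- or $\mathrm{USp}_n$-invariant
integral over $p$ commuting and $q$ anti-commuting vectors into an
integral over one supermatrix. It requires $n\ge p$ in the unitary case
and $n\ge 2p$ in the other two. We remove this restriction. If positivity
is imposed on the Schur complement of the fermion-fermion block, instead
of on the boson-boson block, the formula holds with unchanged integrand
and normalization for $n\ge p-q$ and $n\ge 2p-2q$ respectively. In
particular it holds for every $n$ when $p=q$. These bounds are sharp, and
beyond them the formula remains true with a singular Wishart measure.
Holomorphy in the boson-boson block is replaced by finite
differentiability. As an application we obtain a supermatrix
representation of ratios of arbitrarily many characteristic polynomials
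of Gaussian band matrices with one orbital per site.
\end{abstract}
\maketitle

\section{Introduction and overview}

Averages over a random Hamiltonian can be written as Berezin integrals
over commuting and anti-commuting vectors \cite{Ef}. If the ensemble is
invariant under $\mathrm{U}_n$, $\mathrm{O}_n$ or $\mathrm{USp}_n$, the
integrand depends on these vectors only through the supermatrix $Q$ of
their scalar products, and it is natural to make $Q$ the integration
variable. This step is called superbosonization. It was proposed in
\cite{LSSS,HW,EST}, carried out for commuting variables by Fyodorov
\cite{Fy}, and made into a theorem by Littelmann, Sommers and Zirnbauer
\cite{LSZ}. In their formula the boson-boson block $x$ of $Q$ is positive
Hermitian, the fermion-fermion block $y$ is unitary, and the number $n$ of
orbitals survives only in a constant and an exponent.

The theorem has a serious limitation. With $p$ bosonic and $q$ fermionic
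replicas it needs $n\ge p$ for unitary symmetry and $n\ge 2p$ otherwise.
For models with one orbital per site, such as random band matrices, this
excludes the two-point function, and in the orthogonal case even the
density of states. Below the threshold the formula as stated is false.

Several ways around this obstacle are known. Bunder, Efetov, Kravtsov,
Yevtushenko and Zirnbauer \cite{BEKYZ} found that the formula degenerates
to $0\times\infty$. For unitary symmetry they derived a separate formula
of a different shape, which was later used in \cite{BE}, and they raised
the question of a unified description of the two regimes. Kieburg, Sommers
and Guhr \cite[Sect.~7]{KSG} reach arbitrary dimensions in all three
classes by adding commuting and anti-commuting columns to the rectangular
supermatrix of vectors. This leads to an integral over two supermatrices,
and it needs analytic integrands which also decay along a Wick-rotated
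fermion-fermion direction. For $\mathrm{U}_1$, Sedrakyan and Efetov
\cite{SE} argue at a physical level of rigor for a non-compact contour of
the fermion-fermion eigenvalues. Finally, Sommers \cite{So} noticed that
the normalization constant of \cite{LSZ} makes sense in a larger range
than the formula does, and left open whether this has any significance.

We show that it does. The formula of \cite{LSZ} is correct in the whole
range where its constant is defined, once the condition $x>0$ is replaced
by $x-\sigma y^{-1}\tau>0$, where $\sigma,\tau$ are the odd blocks of $Q$.
The two conditions differ by a nilpotent term, but this term accounts for
all the missing boundary contributions. The resulting theorem has the
following features. (i) It covers all $n,p,q$ and all three groups, with
one supermatrix and a compact fermion-fermion domain. (ii) For $p\le q$,
which includes the usual choice $p=q$, the integrand and the constant are
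those of \cite{LSZ} for every $n$. (iii) No analyticity in $x$ is needed,
and every invariant Schwartz function is covered. (iv) It implies the
original formula under the sole condition that its left-hand side
converges absolutely. The price is that the integrand must be controlled
on matrices $x$ of higher rank than those that occur as scalar products.

The paper is arranged as follows. Sects.~\ref{sect:setting} and
\ref{sect:formula} describe the setting and the result, and
Sect.~\ref{sect:illustration} gives two examples.
Sect.~\ref{sect:motivation} explains why the Schur complement is the right
variable. That a Berezin integral over a non-compact domain depends on
such a choice is well known \cite{Ro,AHP}; our contribution is to identify
the choice that works here.

Sects.~\ref{sect:BB} and \ref{sect:FF} collect what we need from the
boson-boson and fermion-fermion sectors. This material is classical
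\cite{FK}, and we take its normalization from \cite{LSZ}.

Sect.~\ref{sect:full} contains the main theorem and the proof that its
range is sharp. The proof in \cite{LSZ} splits off a $p$- or
$2p$-dimensional subspace of $\mathbb{C}^n$, which is impossible for small
$n$. We compare the two sides on exponential functions instead. This
strategy is borrowed from Alldridge and Shaikh \cite{AS}, who used Laplace
transforms to reprove the unitary formula for $n\ge p$; see also
\cite{So,KSG}.

\subsection{Basic setting}\label{sect:setting}

We follow the conventions of \cite{LSZ}. Let $n,p,q$ be positive integers.
Let $K_n$ be $\mathrm{U}_n$, $\mathrm{O}_n$ or $\mathrm{USp}_n$ (with $n$
even), and put $m=0$, $1$, $-1$ in this order. We abbreviate
\[
 \kappa=1+|m|,\qquad n'=n/\kappa,\qquad \Trp=\kappa^{-1}\Tr,\qquad
 N=n+\kappa q,\qquad \ell=\kappa pq .
\]
Let $Z$ be a complex $n\times p$ matrix. Let $\zeta$ and $\tz$ be matrices
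of sizes $n\times q$ and $q\times n$ whose entries freely generate an
exterior algebra $\wedge_V$. Our integrands are functions $f$ of $Z$ with
values in $\wedge_V$. They are called invariant if they are unchanged by
$(Z,\zeta,\tz)\mapsto(kZ,k\zeta,\tz k^{-1})$ for $k\in K_n$.

\subsubsection{Unitary symmetry}
For $m=0$ put $X=Z$, $\chi=\zeta$, $\tc=\tz$. We consider supermatrices
\[
 Q=\begin{pmatrix}x&\sigma\\ \tau&y\end{pmatrix}
\]
with $x\in W_{00}=\mathrm{Mat}_{p,p}(\mathbb{C})$ and
$y\in W_{11}=\mathrm{Mat}_{q,q}(\mathbb{C})$. The entries of $\sigma$ and
$\tau$ freely generate an exterior algebra $\wedge_W$.

\subsubsection{Orthogonal and symplectic symmetry}
For $m=\pm1$, the group $K_n$ consists of the unitary matrices with
$k^\tp\beta k=\beta$, where $\beta$ is a real orthogonal matrix with
$\beta^\tp=m\beta$. Put
\[
 X=(Z,\ \beta^{-1}\bar Z),\quad \chi=(\zeta,\ \beta^{-1}\tz^\tp),\quad
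 t_0=\begin{pmatrix}0&m1_p\\ 1_p&0\end{pmatrix},\quad
 t_1=\begin{pmatrix}0&-m1_q\\ 1_q&0\end{pmatrix},
\]
and $\tc=-t_1\chi^\tp\beta$. Then $X^\dagger=t_0X^\tp\beta$. The blocks
$x$ and $y$ of $Q$ now have sizes $2p$ and $2q$, and $Q$ is subject to
\begin{equation}\label{eq:sym}
 x=t_0x^\tp t_0^{-1},\qquad y=t_1y^\tp t_1^{-1},\qquad
 \tau=-t_1\sigma^\tp t_0^{-1}.
\end{equation}
The first two conditions define the spaces $W_{00}$ and $W_{11}$, and
$\wedge_W$ is freely generated by the entries of $\sigma$.

\subsubsection{Integrals and lifts}
In all cases $\wedge_W$ has $2\ell$ generators. The matrices $X$ form a
real vector space $M_n$, with Lebesgue measure
$dX=\prod d\,\mathrm{Re}\,Z_{ic}\;d\,\mathrm{Im}\,Z_{ic}$. Let $\Omega_V$
and $\Omega_W$ be the Berezin integrals on $\wedge_V$ and $\wedge_W$, that
is, the top-degree coefficients, normalized by
$\Omega_V[\ee^{\Trp\tc\chi}]=\Omega_W[\ee^{\Trp\tau\sigma}]=1$. The
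integral to be transformed is
\begin{equation}\label{eq:intf}
 \int f:=2^{pn}(2\pi)^{-qn}\int_{M_n}\Omega_V[f(X)]\,dX .
\end{equation}

Let $\cH$ be the real space of Hermitian elements of $W_{00}$, and let
$B=\{y\in W_{11}:\|y\|<r\}$ be a ball for the operator norm with some
radius $r>1$.

\begin{defn}
A function $F:\cH\times B\to\wedge_W$, written $F(x,\sigma;\tau,y)$, is
\emph{admissible} if it is holomorphic in $y$ and its $x$-derivatives of
order at most $\ell$ exist and are jointly continuous. Its pullback is
\[
 (Q^*F)(X)=F(X^\dagger X,\ X^\dagger\chi;\ \tc X,\ \tc\chi).
\]
If $Q^*F=f$, we call $F$ a \emph{lift} of $f$.
\end{defn}

Here and below, nilpotent arguments are handled by Taylor expansion. Every
smooth invariant $f$ has an admissible lift (Prop.~\ref{prop:lift}).

\subsection{Superbosonization formula}\label{sect:formula}

Let $D^0\subset\cH$ be the cone of positive definite elements, and let
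$D^1$ be the set of unitary elements of $W_{11}$. Give them the volume
densities $d\mu_0$ and $d\mu_1$ of the metrics $\Trp(x^{-1}dx)^2$ and
$-\Trp(y^{-1}dy)^2$. Volumes of the groups $K_j$ refer to the metric
$-\Trp(k^{-1}dk)^2$, and $\vol(K_0)=1$. Put
\begin{gather*}
 DQ=(2\pi)^{-\ell}\,d\mu_0(x)\,d\mu_1(y)\;\Omega_W\circ
 \frac{\Det^q(x-\sigma y^{-1}\tau)\,\Det^p(y-\tau x^{-1}\sigma)}
      {\Det^{m/2}(1-x^{-1}\sigma y^{-1}\tau)},\\
 C=2^{(q-p)m}\,\frac{\vol(K_n)}{\vol(K_{n-\kappa p+\kappa q})}.
\end{gather*}
The main theorem of \cite{LSZ} (Thm.~5.7 there) says the following. If
$n'\ge p$, if $F$ is entire, and if $f=Q^*F$ is a Schwartz function, then
\begin{equation}\label{eq:old}
 \int f=C\int_D DQ\;\SDet^{n'}(Q)\,F(Q).
\end{equation}
The symbol $\int_D$ means that $\Omega_W$ is applied at fixed $x$ and $y$,
after which one integrates over $y\in D^1$ and then over $x\in D^0$.

We replace $D$ by the domain
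\[
 \widehat D:\qquad u:=x-\sigma y^{-1}\tau\in D^0,\qquad y\in D^1 .
\]
Thus we use $u$ in place of $x$ as a coordinate, and we hold $u$ fixed
while applying $\Omega_W$. In these coordinates the form
$DQ\,\SDet^{n'}(Q)$ factorizes (see Sect.~\ref{sect:motivation}), and the
definition reads
\begin{equation}\label{eq:defhat}
 \int_{\widehat D}DQ\;\SDet^{n'}(Q)\,F(Q):=(2\pi)^{-\ell}
 \int_{D^0}\widehat F(u)\,\Det^{n'+q}(u)\,d\mu_0(u),
\end{equation}
where
\begin{equation}\label{eq:Fhat}
 \widehat F(u):=\int_{D^1}
 \Omega_W\big[F(u+\sigma y^{-1}\tau,\sigma;\tau,y)\big]\,
 \Det^{p-n'}(y)\,d\mu_1(y).
\end{equation}
Our first result is that, for admissible $F$ with sufficient decay and
$f=Q^*F$,
\begin{equation}\label{eq:new}
 \int f=C\int_{\widehat D}DQ\;\SDet^{n'}(Q)\,F(Q)
 \qquad\text{whenever}\quad n'\ge p-q .
\end{equation}
This inequality is exactly the condition for the group
$K_{n-\kappa p+\kappa q}$ in $C$ to exist.

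Formula \eqref{eq:new} is a special case of one that has no restriction at
all. Let $w_N$ be the Wishart measure, the image of $\pi^{-pN}dX$ under
the map $M_N\to\cH$, $X\mapsto X^\dagger X$. Then for all $n,p,q$,
\begin{equation}\label{eq:general}
 \int f=I[F]:=(2\pi)^{pn}\,2^{qm}\,\frac{\vol(K_n)}{\vol(K_N)}
 \int\widehat F(u)\,dw_N(u).
\end{equation}
For $n'\ge p-q$ the measure $w_N$ has a density on $D^0$, and
\eqref{eq:general} becomes \eqref{eq:new}. For $n'<p-q$ it is carried by
the matrices of rank $N$ in the boundary of $D^0$. Precise hypotheses are
given in Thm.~\ref{thm:main}. The roles of the two thresholds are made
precise in Prop.~\ref{prop:compare}: for $p-q\le n'<p$ the right-hand side
of \eqref{eq:old} is zero for every $F$, and for $n'<p-q$ the integral
\eqref{eq:defhat} diverges even for a Gaussian.

\subsection{Illustration}\label{sect:illustration}

The smallest unitary case outside the range of \eqref{eq:old} is $n=1$,
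$p=2$, $q=1$. For $F=\varphi(x)\,y$ with $\varphi\in C_c^\infty(\cH)$,
formula \eqref{eq:new} says that
\[
 \frac2\pi\int_{\mathbb{C}^2}\varphi(Z^\dagger Z)\,dZ
 =\int_{u>0}(\partial_{11}\partial_{22}-\partial_{12}\partial_{21})
 \varphi(u)\,du ,
\]
where $du$ is the Euclidean volume for $\Tr u^2$. This is the familiar
fact that the wave operator maps the indicator function of the solid light
cone to the invariant measure on its surface.

For a second example take Wegner's model \cite{We} on a finite lattice
$\Lambda$. Let $\Pi_j$ be the projector of
$\bigoplus_{j\in\Lambda}\mathbb{C}^n$ onto the summand at $j$. Let $H$ be
the Gaussian Hermitian matrix with
\[
 \big\langle\ee^{-\ii\Tr HY}\big\rangle
 =\exp\Big(-\frac1{2n}\sum_{j,k}S_{jk}\Tr(Y\Pi_jY\Pi_k)\Big),
 \qquad S_{jk}=S_{kj}\ge0 .
\]
Choose $E_1,\dots,E_p\in\mathbb{C}\setminus\mathbb{R}$ and
$E'_1,\dots,E'_p\in\mathbb{C}$. Put $s_c=\mathrm{sgn}\,\mathrm{Im}\,E_c$,
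$s=\mathrm{diag}(s_1,\dots,s_p;1,\dots,1)$ and
$\mathcal{E}=\mathrm{diag}(E_1,\dots,E_p;E'_1,\dots,E'_p)$. Then, with
$q=p$ and for all $n,p\ge1$,
\begin{multline}\label{eq:wegner}
 \Big\langle\prod_{c=1}^p\frac{\Det(E'_c-H)}{\Det(E_c-H)}\Big\rangle
 =(s_1\cdots s_p)^{n|\Lambda|}\int_{\widehat D^\Lambda}
 \prod_{j}DQ_j\,\SDet^n(Q_j)\\
 \times\exp\Big(\ii\sum_j\STr(s\mathcal{E}Q_j)
 -\frac1{2n}\sum_{j,k}S_{jk}\STr(sQ_jsQ_k)\Big),
\end{multline}
and the integral converges absolutely. The proof is in
Sect.~\ref{sect:wegner}. For $n=1$ this gives a convergent meaning to the
kind of representation proposed in \cite{EST}, with any number of
replicas.

\section{Motivation: the boundary of the domain}\label{sect:motivation}

Let $dx$ be the Euclidean volume of $\cH$ for the form $\Trp x^2$. The
invariant measure on the cone is $d\mu_0(x)=\Det^{-p-m/2}(x)\,dx$; see
\cite{FK} or the appendix of \cite{LSZ}. The superdeterminant has the two
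expressions
\[
 \SDet Q=\frac{\Det(x-\sigma y^{-1}\tau)}{\Det y}
        =\frac{\Det x}{\Det(y-\tau x^{-1}\sigma)} .
\]
Use them to eliminate $\Det(y-\tau x^{-1}\sigma)$ from $DQ$. All powers of
$\Det x$ then cancel, and with $\nu:=n'+q-p-m/2$ we find
\begin{equation}\label{eq:flat}
 DQ\,\SDet^{n'}(Q)=(2\pi)^{-\ell}\,dx\,d\mu_1(y)\;\Omega_W\circ
 \Det^{\nu}(x-\sigma y^{-1}\tau)\,\Det^{p-n'}(y).
\end{equation}
The substitution $x=u+\sigma y^{-1}\tau$ has Berezinian one, so
\eqref{eq:flat} turns into the form used in \eqref{eq:defhat}.

At fixed $x$, the expansion of $\Det^\nu(x-\sigma y^{-1}\tau)$ in the odd
variables produces derivatives of $\Det^\nu(x)$, which are more singular
at the boundary of the cone than $\Det^\nu$ itself. At fixed $u$ the same
derivatives act on $F$, where they do no harm. By the next lemma the two
prescriptions can differ only through the boundary.

\begin{lem}\label{lem:shift}
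Let $G$ be a Schwartz function on a real vector space $E$, with values in
a Grassmann algebra. Let $\omega$ be an element of $E\otimes\mathbb{C}$
with even nilpotent coefficients in that algebra. Then
$\int_EG(v+\omega)\,dv=\int_EG(v)\,dv$.
\end{lem}
\begin{proof}
The Taylor series in $\omega$ is finite. Its terms of positive order are
derivatives of $G$ with constant coefficients, and they integrate to zero.
\end{proof}

Applying this to \eqref{eq:flat} at fixed $y$ shows that
\begin{equation}\label{eq:interior}
 \int_DDQ\,\SDet^{n'}F=\int_{\widehat D}DQ\,\SDet^{n'}F
\end{equation}
if $F$ is smooth and its support in $x$ is a compact subset of $D^0$.

\subsection{Notation}

On the convex set $D^0+\ii\cH$ the determinant has no zeros, and its
powers are taken on the branch that equals $1$ at the identity.
Half-integer powers of $\Det y$ occur only for $m=1$. There $\Det^{1/2}$
means the polynomial $\Pf(yt_1)/\Pf(t_1)$ on $W_{11}$.

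The spaces $W_{00}$ and $W_{11}$ are stable under Hermitian conjugation,
under inversion, under taking polynomials of an element, and under
$(g,w)\mapsto gwg$. By the first of these properties, the trace form is
non-degenerate on both spaces, and their Hermitian elements are real
forms. We recall that exchanging two odd matrices in a trace or in a
transpose costs a sign.

We shall use a second supermatrix
$A=\left(\begin{smallmatrix}a&\alpha\\ \ta&b\end{smallmatrix}\right)$ of
the same type as $Q$. Its odd entries are auxiliary Grassmann generators,
and $a$ is invertible.

\begin{lem}\label{lem:sym}
Let $m=\pm1$. Then $\sigma y^{-1}\tau$ satisfies the relation defining
$W_{00}$, and $\ta a^{-1}\alpha$ satisfies the one defining $W_{11}$. The
pair $(a^{-1}\alpha y,\ y\ta a^{-1})$ satisfies the same relation as
$(\sigma,\tau)$. Moreover,
\[
 t_0(\chi\ta a^{-1})^\tp\beta=a^{-1}\alpha\tc,\qquad
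 \Tr(\alpha\tau)=-\Tr(\ta\sigma).
\]
\end{lem}
\begin{proof}
For a block $w$ in position $(i,j)$, where $i,j\in\{0,1\}$, put
$w^T=t_jw^\tp t_i^{-1}$. This operation preserves traces. It reverses
products, with a sign when two odd factors are exchanged. The matrices
$t_i$ are orthogonal, with $t_0^2=m$ and $t_1^2=-m$, so \eqref{eq:sym}
gives $x^T=x$, $y^T=y$, $\sigma^T=-\tau$ and $\tau^T=\sigma$. The same
holds for $A$. Therefore
\begin{gather*}
 (\sigma y^{-1}\tau)^T=-\tau^Ty^{-1}\sigma^T=\sigma y^{-1}\tau,\qquad
 (\ta a^{-1}\alpha)^T=-\alpha^Ta^{-1}\ta^T=\ta a^{-1}\alpha,\\
 (a^{-1}\alpha y)^T=-y\ta a^{-1},\qquad
 t_0(\chi\ta a^{-1})^\tp\beta=-a^{-1}\ta^Tt_1\chi^\tp\beta
 =a^{-1}\alpha\tc,
\end{gather*}
and $\Tr(\alpha\tau)=-\Tr(\tau^T\alpha^T)=\Tr(\sigma\ta)=-\Tr(\ta\sigma)$.
\end{proof}

\section{Wishart measures in the boson-boson sector}\label{sect:BB}

As above, $w_n$ denotes the image of $\pi^{-pn}dX$ under $M_n\to\cH$,
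$X\mapsto X^\dagger X$. We shall use this section both for $n$ and for
$N$. The measure $w_n$ is carried by the positive semidefinite matrices of
rank $\min(n,\kappa p)$. Since $\Trp X^\dagger X=\Tr Z^\dagger Z$, it
gives finite mass to bounded sets, and the mass of a ball of radius
$\lambda$ about the origin is proportional to $\lambda^{pn}$.

\begin{lem}\label{lem:boson}
For $a\in D^0+\ii\cH$ we have
\[
 \int\ee^{-\Trp(au)}\,dw_n(u)
 =\pi^{-pn}\int_{M_n}\ee^{-\Trp(XaX^\dagger)}\,dX=\Det^{-n'}(a).
\]
\end{lem}
\begin{proof}
For $a=1$ this is the standard Gaussian integral. For $a\in D^0$ the
matrix $g=a^{-1/2}$ lies in $D^0$, and $X\mapsto Xg$ preserves $M_n$. Its
Jacobian is $\Det^{2n}(g)$ if $m=0$. If $m\neq0$, then $M_n$ is a real
form of $\mathrm{Mat}_{n,2p}(\mathbb{C})$ and the Jacobian is $\Det^n(g)$.
In both cases it equals $\Det^{-n'}(a)$. The general case follows by
analytic continuation.
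\end{proof}

\begin{prop}\label{prop:wishart}
If $n'\ge p$, then $dw_n=\Gamma_n^{-1}\Det^{n'}(u)\,d\mu_0(u)$, where
\[
 \Gamma_n=(2\pi)^{pn}\,2^{pm}\,\vol(K_{n-\kappa p})/\vol(K_n).
\]
\end{prop}
\begin{proof}
This is Wishart's density. In the present normalization,
\cite[Cor.~3.16]{LSZ} states that the two measures give the same integral
to every entire function on $W_{00}$ whose pullback to $M_n$ is a Schwartz
function. The functions $\ee^{-\Trp(au)}$ with $a\in D^0$ are of this
kind, so the two measures have the same Laplace transform.
\end{proof}

\section{Gaussian integrals in the fermion-fermion sector}\label{sect:FF}

We need two Berezin integrals and one integral over $D^1$.

\begin{lem}\label{lem:fermion}
For $a\in W_{00}$, $b\in W_{11}$ and invertible $y\in W_{11}$,
\[
 \Omega_V\big[\ee^{\Trp(b\tc\chi)}\big]=\Det^{n'}(b),\qquad
 \Omega_W\big[\ee^{-\Trp(a\sigma y^{-1}\tau)}\big]=\Det^q(a)\,\Det^{-p}(y).
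\]
\end{lem}
\begin{proof}
Both identities hold at $a=b=y=1$, by the normalization of $\Omega_V$ and
$\Omega_W$. For $m=0$ the left-hand sides are therefore the determinants
of $b\otimes1_n$ and $a\otimes(y^{-1})^\tp$, as claimed.

For $m\ne0$ the exponents are quadratic forms in the independent entries
of $\chi$ and of $\sigma$. Up to constant factors, their skew-symmetric
matrices are $\beta\otimes(bt_1)$ and $(t_0^{-1}a)\otimes(y^{-1}t_1)$. The
Berezin integrals are constant multiples of the Pfaffians of these
matrices, so their squares are $\Det^n(b)$ and
$\Det^{2q}(a)\Det^{-2p}(y)$. Thus the two sides of each identity are
polynomials, in $b$ or in $(a,y^{-1})$, which have the same square and the
same non-zero value at one point. Hence they are equal.
\end{proof}

\begin{prop}\label{prop:compact}
For all $b\in W_{11}$,
\[
 \int_{D^1}\ee^{\Trp(by)}\Det^{-n'}(y)\,d\mu_1(y)=c_n\Det^{n'}(b),
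 \qquad c_n=(2\pi)^{-qn}\,2^{-qm}\,\frac{\vol(K_N)}{\vol(K_n)} .
\]
\end{prop}
\begin{proof}
The case $b=1$ is \cite[Lemma~4.10]{LSZ}. Next let $b\in D^1$, and choose
a unitary square root $g$ of $b$ which is a polynomial in $b$. Then
$g\in D^1$, and $y\mapsto gyg$ is an isometry of $D^1$. We have
$\Tr(by)=\Tr(gyg)$ and $\Det^{n'}(gyg)=\Det^{n'}(b)\Det^{n'}(y)$. For
$m=1$ the last identity follows from
$\Pf(gygt_1)=\Pf(g\,yt_1\,g^\tp)=\Det(g)\Pf(yt_1)$. Changing variables
proves the claim for $b\in D^1$. Both sides are entire in $b$, and $D^1$
contains $\exp(\ii v)$ for all $v$ in the real form of Hermitian elements
of $W_{11}$. So the claim holds everywhere.
\end{proof}

By Taylor expansion, these identities remain true when $b$ has an even
nilpotent part.

\section{Full supersymmetric situation}\label{sect:full}

\subsection{Existence of lifts}

We use three results of invariant theory.
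\begin{itemize}
\item The polynomial invariants $M_n\to\wedge_V$ are generated by the
entries of $X^\dagger X$, $X^\dagger\chi$, $\tc X$ and $\tc\chi$. The
scalar ones are generated by the entries of $X^\dagger X$
\cite[Thm.~2]{Ho}.
\item For a linear action of a compact group, every smooth invariant
function is a smooth function of a finite set of generators of the
polynomial invariants \cite{Sch}.
\item For such an action, the smooth equivariant maps into a
finite-dimensional representation are generated, over the smooth invariant
functions, by finitely many polynomial equivariant maps \cite{Po}.
\end{itemize}

\begin{prop}\label{prop:lift}
Every smooth invariant $f:M_n\to\wedge_V$ has a lift $F$ which is smooth
in $x$ and polynomial in $y$. If $f$ is a Schwartz function, $F$ can be
chosen so that its $x$-derivatives of order at most $\ell$ decay faster
than any power of $|x|$, uniformly in $y\in D^1$.
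\end{prop}
\begin{proof}
By the results just quoted, there are finitely many polynomials $P_j$ in
the entries of $Q$ such that
\[
 (\varphi_j)_j\longmapsto Q^*\Big(\sum\nolimits_j\varphi_j(x)P_j(Q)\Big),
 \qquad\varphi_j\in C^\infty(\cH),
\]
maps onto the space of smooth invariants. This proves the first claim.

For the second we use a dyadic decomposition, as is done for scalar
invariants in \cite{ADR}. The map above is a continuous surjection of
Fr\'echet spaces, so it is open. Hence there is a continuous seminorm
$\|\cdot\|$ on the smooth invariants with the following property. For each
$g$ and each $\epsilon>0$ there is a lift $\sum\varphi_jP_j$ of $g$ with
\begin{equation}\label{eq:open}
 \sum\nolimits_j\|\varphi_j\|_{C^\ell(\{|x|\le2\})}\le\|g\|+\epsilon .
\end{equation}
Choose $\theta\in C_c^\infty(\cH)$ supported in $|x|\le2$ and equal to $1$
on $|x|\le1$. Put $\eta(x)=\theta(x)-\theta(4x)$, so that
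$\theta(x)+\sum_{k\ge1}\eta(4^{-k}x)=1$. Choose
$\eta_1\in C_c^\infty(\cH\setminus\{0\})$ equal to $1$ on the support of
$\eta$, and put
\[
 g_k(X)=\eta_1(X^\dagger X)\,f(2^kX)\qquad(k\ge1).
\]
These are smooth invariants supported in a fixed compact set that does not
contain $0$. Since $f$ is a Schwartz function, $\|g_k\|$ tends to zero
faster than any power of $2^{-k}$. Let $G_k$ be a lift of $g_k$ satisfying
\eqref{eq:open} with $\epsilon=2^{-k^2}$, and let $G_0$ be a lift of $f$
of the form $\sum\varphi_jP_j$. Put
\[
 F=\theta(x)\,G_0+\sum_{k\ge1}\eta(4^{-k}x)\,
 G_k(4^{-k}x,\,2^{-k}\sigma;\,2^{-k}\tau,\,y).
\]
The $k$-th term pulls back to $\eta(4^{-k}X^\dagger X)f(X)$, so $Q^*F=f$.
It is supported in $4^{k-1}\le|x|\le2\cdot4^k$. Thus the sum is locally
finite, and \eqref{eq:open} gives the required decay.
\end{proof}

\subsection{Exponential integrands}

For a supermatrix $A$ as in Sect.~\ref{sect:motivation}, with
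$a\in D^0+\ii\cH$, let
\[
 F_A=\ee^{-\STr(AQ)/\kappa}
 =\exp\big(-\Trp(ax+\alpha\tau)+\Trp(\ta\sigma+by)\big),
 \qquad b_1:=b-\ta a^{-1}\alpha .
\]
We evaluate both sides of \eqref{eq:general} on $F_A$ by completing a
square. On the left the square is in $X$, and on the right it is in
$\sigma$ and $\tau$.

\begin{lem}\label{lem:left}
$\displaystyle\int Q^*F_A=(2\pi)^{(p-q)n}\,\Det^{-n'}(a)\,\Det^{n'}(b_1)$.
\end{lem}
\begin{proof}
The exponent of $Q^*F_A$ is
\begin{multline*}
 -\Trp\big(XaX^\dagger+X\alpha\tc+\chi\ta X^\dagger+\chi b\tc\big)\\
 =-\Trp\big((X+\chi\ta a^{-1})\,a\,(X^\dagger+a^{-1}\alpha\tc)\big)
 +\Trp(b_1\tc\chi).
\end{multline*}
The shifts of $X$ and $X^\dagger$ define a nilpotent translation of
$M_n\otimes\mathbb{C}$. For $m=0$ this is because $X$ and $X^\dagger$ are
independent coordinates on that space. For $m\ne0$ it is because the
shifts respect $X^\dagger=t_0X^\tp\beta$, by Lemma~\ref{lem:sym}. By
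Lemmas~\ref{lem:shift} and \ref{lem:boson}, the integral over $X$ equals
$\pi^{pn}\Det^{-n'}(a)\,\ee^{\Trp(b_1\tc\chi)}$. Now apply
Lemma~\ref{lem:fermion} and include the prefactor in \eqref{eq:intf}.
\end{proof}

\begin{lem}\label{lem:right}
We have $\widehat F_A(u)=c_n\,\ee^{-\Trp(au)}\Det^q(a)\,\Det^{n'}(b_1)$.
Consequently $I[F_A]=\int Q^*F_A$.
\end{lem}
\begin{proof}
Put $\sigma_1=\sigma+a^{-1}\alpha y$ and $\tau_1=\tau+y\ta a^{-1}$. Then
\[
 \Tr(a\sigma_1y^{-1}\tau_1)=\Tr(a\sigma y^{-1}\tau)+\Tr(\alpha\tau)
 -\Tr(\ta\sigma)-\Tr(\ta a^{-1}\alpha\,y).
\]
Hence
\[
 F_A(u+\sigma y^{-1}\tau,\sigma;\tau,y)=\ee^{-\Trp(au)}\,
 \ee^{-\Trp(a\sigma_1y^{-1}\tau_1)}\,\ee^{\Trp(b_1y)} .
\]
By Lemma~\ref{lem:sym}, $(\sigma,\tau)\mapsto(\sigma_1,\tau_1)$ is a
translation of the independent odd variables, and so it leaves $\Omega_W$
unchanged. By Lemma~\ref{lem:fermion}, the Berezin integral of the middle
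factor is $\Det^q(a)\Det^{-p}(y)$. The power of $\Det y$ in
\eqref{eq:Fhat} thus becomes $-n'$, and Prop.~\ref{prop:compact} gives the
first claim.

Since $N/\kappa=n'+q$, Lemma~\ref{lem:boson} gives
$\int\ee^{-\Trp(au)}dw_N(u)=\Det^{-n'-q}(a)$. The prefactor in
\eqref{eq:general} equals $(2\pi)^{(p-q)n}/c_n$. So $I[F_A]$ has the value
found in Lemma~\ref{lem:left}.
\end{proof}

\begin{rem}
The odd blocks contribute the factor $\Det^q(a)$. This is why the bosonic
integral is taken with $N=n+\kappa q$ orbitals in place of $n$, and it is
the source of the gain in range.
\end{rem}

\subsection{Superbosonization formula}

Fix any $\theta\in C_c^\infty(\cH)$ that equals $1$ near the origin, and
put $\theta_\lambda(x)=\theta(x/\lambda)$.

\begin{thm}\label{thm:main}
Let $K_n$ be $\mathrm{U}_n$, $\mathrm{O}_n$ or $\mathrm{USp}_n$, and let
$p,q\ge1$ be arbitrary. Let $F$ be admissible, put $f=Q^*F$, and assume
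that $\Omega_V[f]$ is integrable on $M_n$. Then:
\begin{itemize}
\item[(a)] $\int f=\lim_{\lambda\to\infty}I[\theta_\lambda F]$.
\item[(b)] If $F$ and its $x$-derivatives of order at most $\ell$ are
integrable for $w_N\otimes\mu_1$, then $I[F]$ converges absolutely and
$\int f=I[F]$.
\item[(c)] If $n'\ge p-q$, the functional $I$ in (a) and (b) is given by
\[
 I[F]=C\int_{\widehat D}DQ\;\SDet^{n'}(Q)\,F(Q).
\]
\end{itemize}
\end{thm}
\begin{proof}
The expansion of $F(u+\sigma y^{-1}\tau,\sigma;\tau,y)$ stops at order
$\ell$, because $\wedge_W$ has $2\ell$ generators. Also, $y^{-1}$ is
bounded on $D^1$. Hence, with $|\cdot|$ any norm on $\wedge_W$,
\begin{equation}\label{eq:est1}
 |I[F]|\le\mathrm{const}\sum_{|j|\le\ell}
 \iint|\partial_x^jF(u,y)|\,d\mu_1(y)\,dw_N(u),
\end{equation}
and the same bound holds for the integral of the absolute value of the
integrand. If $h$ is a monomial in the entries of $y,\sigma,\tau$, then
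$\Omega_V[Q^*h]$ is a polynomial in $X$ of degree at most $2\ell$.
Therefore
\begin{equation}\label{eq:est2}
 \Big|\int Q^*(\varphi h)\Big|\le\mathrm{const}
 \int_{M_n}|\varphi(X^\dagger X)|\,(1+|X|)^{2\ell}\,dX
\end{equation}
for scalar functions $\varphi(x)$, with a constant depending on $h$. We
prove the identity
\begin{equation}\label{eq:id}
 \int Q^*F=I[F]
\end{equation}
for successively larger classes of $F$.

\emph{Step 1: $F=\ee^{-\Trp(ax)}h$ with $a\in D^0+\ii\cH$.} By
Lemma~\ref{lem:right}, \eqref{eq:id} holds for $F_A$. The functions
$y\mapsto\Trp(by)$ exhaust the dual of $W_{11}$. The odd part
$\Trp(\ta\sigma-\alpha\tau)$ of the exponent pairs each generator of
$\wedge_W$ with its own auxiliary generator; for $m\ne0$ it equals
$\Tr(\ta\sigma)$ by Lemma~\ref{lem:sym}. Differentiating in $b$ at $b=0$
and comparing coefficients of the auxiliary generators gives \eqref{eq:id}
for every monomial $h$.

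\emph{Step 2: $F=\varphi(x)h$ with $\varphi\in C_c^\ell(\cH)$.} Suppose
first that $\varphi$ is smooth. Fourier inversion for
$\varphi(x)\ee^{\Trp x}$ gives
\[
 \varphi(x)=\int_{\cH}g(v)\,\ee^{-\Trp((1+\ii v)x)}\,dv
\]
with a Schwartz function $g$. For the function
$\ee^{-\Trp((1+\ii v)x)}h$, the right-hand sides of \eqref{eq:est1} and
\eqref{eq:est2} are $O((1+|v|)^\ell)$. So \eqref{eq:id} follows from
Step~1 and Fubini's theorem. A general $\varphi\in C_c^\ell$ is a
$C^\ell$-limit of smooth functions with supports in a fixed compact set,
and the same two estimates allow us to pass to the limit.

\emph{Step 3: $F$ admissible, with compact support in $x$.} Expand
$F=\sum_kF_k$ into polynomials homogeneous of degree $k$ in $y$. Each
$F_k$ is a finite sum of functions covered by Step~2. For $1<r_1<r$,
Cauchy's estimates give $|\partial_x^jF_k|\le\mathrm{const}\cdot r_1^{-k}$
on $\cH\times D^1$ for $|j|\le\ell$. Hence $I[F]=\sum_kI[F_k]$ by
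\eqref{eq:est1}. On the other side, $Q^*F$ is the finite sum
$\sum_{k\le qn}Q^*F_k$, and $Q^*F_k=0$ for $k>qn$. This proves
\eqref{eq:id}.

\emph{Step 4: removing the cutoff.} By Step~3,
\[
 I[\theta_\lambda F]=2^{pn}(2\pi)^{-qn}\int_{M_n}
 \theta(X^\dagger X/\lambda)\,\Omega_V[f(X)]\,dX .
\]
Dominated convergence gives (a). For $\lambda\ge1$ the derivatives of
$\theta_\lambda-1$ of order at most $\ell$ are uniformly bounded, and they
tend to zero pointwise. Under the hypothesis of (b), the estimate
\eqref{eq:est1} and dominated convergence therefore give
$I[\theta_\lambda F]\to I[F]$. This proves (b).

Finally, $n'\ge p-q$ means $N/\kappa\ge p$, so Prop.~\ref{prop:wishart}
applies to $w_N$. Since $pN=pn+\ell$,
\[
 (2\pi)^{pn}\,2^{qm}\,\frac{\vol(K_n)}{\vol(K_N)}\,\Gamma_N^{-1}
 =(2\pi)^{-\ell}\,2^{(q-p)m}\,\frac{\vol(K_n)}{\vol(K_{N-\kappa p})}
 =(2\pi)^{-\ell}\,C .
\]
Comparison with \eqref{eq:defhat} proves (c).
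\end{proof}

Since $w_N$ has polynomial growth, Prop.~\ref{prop:lift} and part (b) give
the following.

\begin{cor}
Every invariant Schwartz function $f$ has a lift for which
\eqref{eq:general} holds with an absolutely convergent integral. For
$n'\ge p-q$ the same is true of \eqref{eq:new}.
\end{cor}

\subsection{The two thresholds}

By \eqref{eq:flat}, the right-hand side of \eqref{eq:old} is
$(2\pi)^{-\ell}C\int_{D^0}J[F](x)\,dx$, where
\[
 J[F](x)=\int_{D^1}\Omega_W\big[\Det^\nu(x-\sigma y^{-1}\tau)\,
 F(x,\sigma;\tau,y)\big]\,\Det^{p-n'}(y)\,d\mu_1(y).
\]
Neither $J[F]$ nor $Q^*F$ involves derivatives in $x$. So both make sense
for functions $F$ that are only Borel measurable in $x$, and holomorphic
in $y\in B$.

\begin{prop}\label{prop:compare}
Let $F$ be such a function.
\begin{itemize}
\item[(a)] If $n'\ge p$, then $J[F]$ is integrable on $D^0$ if and only if
$\Omega_V[Q^*F]$ is integrable on $M_n$. In that case \eqref{eq:old}
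holds.
\item[(b)] If $p-q\le n'<p$, then $J[F]$ vanishes identically on $D^0$.
\item[(c)] If $n'<p-q$, the integral \eqref{eq:defhat} diverges for
$F=\ee^{-\Trp x+\Trp y}$.
\end{itemize}
\end{prop}
\begin{proof}
Let $n'\ge p-q$, and let $h$ be a monomial in $y,\sigma,\tau$. The group
$K_n$ acts trivially on the top degree of $\wedge_V$. So $\Omega_V[Q^*h]$
is an invariant polynomial on $M_n$, and it equals $R_h(X^\dagger X)$ for
some polynomial $R_h$. For $\varphi\in C_c^\infty(D^0)$, equation
\eqref{eq:interior} and Thm.~\ref{thm:main} give
\begin{equation}\label{eq:local}
 (2\pi)^{-\ell}C\int_{D^0}\varphi\,J[h]\,dx=\int Q^*(\varphi h)
 =(2\pi)^{(p-q)n}\int\varphi\,R_h\,dw_n .
\end{equation}
Expand $F=\sum_hF_h(x)\,h$. For each $x$, this series converges uniformly
on $D^1$ when summed by degree in $y$. Hence $J[F]=\sum_hF_hJ[h]$. Also
$\Omega_V[Q^*F](X)=\sum_h(F_hR_h)(X^\dagger X)$, where only finitely many
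terms are non-zero.

If $n'<p$, then $w_n(D^0)=0$. By \eqref{eq:local} and continuity, $J[h]=0$
for all $h$, which proves (b). If $n'\ge p$, then $w_n$ is carried by
$D^0$ and has a continuous density there. So \eqref{eq:local} holds
pointwise for the densities, and summing over $h$ gives
\[
 (2\pi)^{-\ell}C\,J[F]\,dx=(2\pi)^{(p-q)n}\sum\nolimits_hF_hR_h\,dw_n .
\]
This proves (a).

In case (c), Lemma~\ref{lem:right} with $A=1$ shows that
\eqref{eq:defhat} is a positive multiple of
$\int_{D^0}\ee^{-\Trp u}\Det^\nu(u)\,du$. Use as coordinates the traceless
part of $u$ and its smallest eigenvalue $t>0$; their Jacobian is constant.
For $m=0,1$ we have $\nu\le-1$. For $m=-1$ we have $\nu\le-1/2$, and all
eigenvalues have even multiplicity. In each case the integrand is at least
$\mathrm{const}/t$ on bounded sets, so the integral diverges.
\end{proof}

\begin{rem}
Part (a) contains the theorem of \cite{LSZ}, and it confirms the
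expectation expressed there that the Schwartz condition can be relaxed.
Part (b) shows that in the newly covered range the entire integral is a
boundary term from the point of view of $D$. The vanishing was observed
for special integrands in \cite{BEKYZ,KSG}. Part (c) shows that the
singular measure in \eqref{eq:general} cannot be replaced by the open
domain $\widehat D$ when $n'<p-q$.
\end{rem}

\subsection{Proof of formula \eqref{eq:wegner}}\label{sect:wegner}

Here $m=0$ and $p=q$, so $C=1$ and $n'\ge p-q$ for all $n$. Let $\Psi$ be
the matrix formed by the blocks $\Psi_j=(Z_j,\zeta_j)$, $j\in\Lambda$. Let
$\tilde\Psi$ be formed in the same way from $Z_j^\dagger$ and $\tz_j$, and
put $Q_j=\tilde\Psi_j\Psi_j$. Gaussian integration, with \eqref{eq:intf}
at every site, gives
\[
 \int\exp\Big(\ii\sum_j\STr(s\mathcal{E}Q_j)
 -\ii\Tr(H\Psi s\tilde\Psi)\Big)
 =\prod_{c=1}^p\frac{\Det(-\ii(E'_c-H))}{\Det(-\ii s_c(E_c-H))} .
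\]
The coefficients of the integrand are bounded by a polynomial in $H$ times
a fixed Gaussian in the $Z_j$, so we may average over $H$ under the
integral sign. For $Y=\Psi s\tilde\Psi$ we have
$\Tr(Y\Pi_jY\Pi_k)=\STr(sQ_jsQ_k)$. The averaged integrand is therefore
the pullback of the exponential $F$ in the second line of
\eqref{eq:wegner}.

Let $s_0=\mathrm{diag}(s_1,\dots,s_p)$. If all $x_j$ are positive
semidefinite, then so are the $s_0x_js_0$, and hence
$\Tr(s_0x_js_0x_k)\ge0$. For such $x_j$ and bounded $y_j$, every
coefficient of $F$, and of each of its derivatives, is thus bounded by a
polynomial in the $x_j$ times
\[
 \exp\Big(-\min_c|\mathrm{Im}\,E_c|\,\sum\nolimits_j\Tr x_j\Big).
\]
This bound holds whether a given site has already been transformed or not.
We may therefore apply Thm.~\ref{thm:main}(b),(c) at one site after
another, coefficient by coefficient in the odd variables of the other
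sites, and interchange the integrations by Fubini's theorem. This proves
\eqref{eq:wegner} and its absolute convergence.\qed

\section{Appendix: normalization constants}

For practical use we write out the constants. Put $\delta=1$ for
$\mathrm{USp}$ and $\delta=0$ otherwise. In our metrics,
$\mathrm{O}_{j+1}/\mathrm{O}_j$ is the unit sphere $S^j$. The quotients
$\mathrm{U}_{j+1}/\mathrm{U}_j$ and $\mathrm{USp}_{j+2}/\mathrm{USp}_j$
are the unit spheres $S^{2j+1}$ and $S^{2j+3}$ with $2j$ directions
stretched by $\sqrt2$. With the duplication formula for the gamma
function, this gives
\[
 \frac{\vol(K_{j+\kappa})}{\vol(K_j)}
 =2^m\,\frac{(2\pi)^{j+1+\delta}}{(j+\delta)!}.
\]
Hence
\[
 c_n=\prod_{j=0}^{q-1}\frac{(2\pi)^{\kappa j+1+\delta}}
 {(n+\kappa j+\delta)!},\qquad
 \Gamma_N=\prod_{j=1}^p(2\pi)^{\kappa j-1-\delta}\,
 (N-\kappa j+\delta)!\,,
\]
and $C=(2\pi)^{(p-q)n+\ell}/(c_n\Gamma_N)$. The factorials in $\Gamma_N$
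are all defined exactly when $n'\ge p-q$.

\end{document}
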